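\documentclass[times]{elsarticle}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eop}{\hspace*{\fill}$\Box$}
\newproof{pf}{Proof}
\newenvironment{proof}{\begin{pf}}{\eop\end{pf}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\tO}{\tilde O}
\newcommand{\sdp}{\mathrm{sdp}}

\begin{document}
\begin{frontmatter}

\title{Graph Embedding into Two-Dimensional Grids with
Sublogarithmic Approximation of Edge-Congestion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider two problems on an arbitrary graph with $N$ nodes: embedding it
into a $2$-dimensional grid with minimum edge-congestion, and finding a VLSI
layout of minimum area. We give a randomized polynomial time algorithm that
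approximates the minimum edge-congestion within a factor of
$(\log N)^{2/3}(\log\log N)^{O(1)}$ on every host grid with constant aspect
ratio and at least $(1+\epsilon)N$ nodes, for any fixed $\epsilon>0$.
Nothing is assumed about the degrees or separators of the guest graph.
As a consequence, the minimum layout area of a graph with maximum degree $4$
can be approximated within $(\log N)^{4/3}(\log\log N)^{O(1)}$, whereas
earlier methods give $O(\log^3N)$. The algorithm rounds a semidefinite program
to a placement whose wires are short on average, and then stretches the grid
to repair its crowded parts. We also prove that, on grids of any fixed
dimension, a dilation of the order of the diameter costs only a constant
factor in edge-congestion.
\end{abstract}

\end{frontmatter}

\section{Introduction}
An \emph{embedding} of a guest graph into a host graph sends the nodes of the
guest to distinct nodes of the host, and each edge of the guest to a path
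between the images of its ends. Its \emph{edge-congestion} is the largest
number of paths sharing a host edge, and its \emph{dilation} is the largest
length of a path. When the host is a $2$-dimensional grid, this models both the
assignment of processes to a mesh of processors and the layout of a circuit on
a chip \cite{Ul84}. In particular, a \emph{VLSI layout} is an embedding with
edge-congestion $1$ in which paths meet only by crossing or at common ends.
Its \emph{area} is the number of nodes of the grid. This paper asks how
closely the minimum edge-congestion and the minimum area can be approximated
in polynomial time.

\subsection*{Previous Results}
Table~\ref{tb} lists the approximation ratios closest to our subject. The
notation $\tO$ hides a fixed power of $\log\log N$.

\begin{table}[ht]
\caption{Approximation ratios for embeddings into $2$-dimensional grids.}
\label{tb}
\begin{center}\footnotesize
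\begin{tabular}{llll}
\hline
Objective & Guest Graph & Ratio & \\
\hline\hline
congestion, $\geq N$ host nodes & separators of size $O(\sqrt n)$
 & $O(\log N)$ & \cite{Ma14}\\
congestion, $\geq N$ host nodes & separators of size $O(n^a)$, $a>1/2$
 & $O(N^{a-1/2})$ & \cite{Ma14}\\
total path length & any & $O(\log N)$ & \cite{RV13}\\
area & degree $\leq4$ & $O(\log^6N)$ & \cite{BL84,LR99}\\
area & degree $\leq4$ & $O(\log^4N)$ & \cite{EGS03}\\
area & degree $\leq4$ & $O(\log^3N)$ & \cite{EGS03} with \cite{ARV09}\\
\hline
congestion, $\geq(1+\epsilon)N$ host nodes & any & $\tO(\log^{2/3}N)$
 & Theorem~\ref{th:Cong}\\
area & degree $\leq4$ & $\tO(\log^{4/3}N)$ & Theorem~\ref{th:Area}\\
\hline
\end{tabular}
\end{center}
\end{table}

The standard method goes back to Leiserson \cite{Le80} and Valiant \cite{Va81}.
One cuts the guest and the host in two, embeds the parts recursively, and
routes the cut edges. Bhatt and Leighton \cite{BL84} developed it into a
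framework for general graphs, and the approximate separators of Leighton and
Rao \cite{LR99} made it a polynomial time approximation algorithm for the
area. Even, Guha, and Schieber \cite{EGS03} improved the ratio to
$O(\log^4N)$. Substituting the separators of Arora, Rao, and Vazirani
\cite{ARV09} gives $O(\log^3N)$, the best earlier ratio known to us.

Matsubayashi \cite{Ma14} studied the edge-congestion of guest graphs with given
recursive separators. In dimension $2$ his ratio is constant for separators of
size $O(n^a)$ with $a<1/2$. At $a=1/2$, one host edge may be used on every
level of the recursion, which costs a factor of $\log N$. He asked whether the
ratio can be improved for $a\geq1/2$. He also asked whether a dilation of the
order of the diameter is always compatible with an edge-congestion within a
constant factor of the minimum. A logarithmic loss occurs for the total path
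length as well: Rotter and Vygen \cite{RV13} showed that it is inherent in the
reduction to linear orders through space-filling curves.

\subsection*{Contributions and Technical Overview}
We obtain a sublogarithmic ratio for all guest graphs, provided that an
arbitrarily small fixed fraction of the host may stay empty.

\begin{theorem}\label{th:Cong}
Fix $\epsilon>0$. Given a graph $G$ with $N$ nodes and a $2$-dimensional grid
$M$ with constant aspect ratio and $S\geq(1+\epsilon)N$ nodes, we can find in
expected polynomial time an embedding of $G$ into $M$ whose edge-congestion is
$\tO(\log^{2/3}N)$ times the minimum and whose dilation is $O(\sqrt S)$.
\end{theorem}

\begin{theorem}\label{th:Area}
Given a graph with $N$ nodes and maximum degree at most $4$, we can find in
expected polynomial time a VLSI layout in a square whose area is
$\tO(\log^{4/3}N)$ times the minimum layout area.
\end{theorem}

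The proof has three parts. First, in Sect.~\ref{sc:Place}, we place the nodes
so that the edges are short on average and few nodes collide. We start from a
spreading metric of negative type \cite{ENRS00,CHKR10} and move the nodes
randomly at each of $L\approx\log N$ scales, by about $A$ times the scale.
Because the moves have mean zero, edges are stretched by only $A\sqrt L$.
Random projections were introduced into VLSI layout by Vempala \cite{Ve98}, and
the square-root saving over scales is that of measured descent
\cite{KLMN05,CNR24}. Independent moves, however, add about $1/A^2$ per scale to
the variance of the node density. This forces $A=\sqrt L$ and gains nothing.
We therefore correlate the moves, by a rounding argument in the style of Beck
and Fiala \cite{BF81}, so that most fluctuations cancel. We also start the
process from a Lipschitz map that spreads typical balls of all scales at least
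as widely as a line segment would. Together these reduce the variance per scale
to $1/(A^3\sqrt L)$, and $A=L^{1/6}$ suffices.

Second, in Sect.~\ref{ssc:PBE}, we pass from average length to maximum
congestion. The crowded part of the grid is small, and we embed its contents
recursively. To make room for them, we use a discrete form of the stretching
maps of Alberti, Cs\"ornyei, and Preiss \cite{ACP05}; see also \cite{FK14}.
The extra room halves the congestion of the recursive embeddings, so that the
levels of the recursion do not add up.

Third, this recursion needs every subgraph to have a weight at least
proportional to the wire it requires. In Sect.~\ref{ssc:Lengths} we achieve
this by subdividing the edges. Suitable numbers of subdivision nodes are found
by repeated doubling, as in Clarkson's reweighting method \cite{Cl95}.

The dilation bound comes from the following theorem, proved in
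Sect.~\ref{sc:Dilation}. It answers Matsubayashi's second question
affirmatively in every fixed dimension.

\begin{theorem}\label{th:Dilation}
Any embedding with edge-congestion $c$ into an
$\ell_1\times\cdots\times\ell_D$-grid, $D\geq2$, can be rerouted in polynomial
time to have edge-congestion at most $(4D+1)c$ and dilation at most
$4\sum_i\ell_i$.
\end{theorem}

\section{Preliminaries}
Graphs are simple. Unless stated otherwise, a grid is a rectangle in the
lattice $\Z^2$. A \emph{square} $Q$ has $s_Q\times s_Q$ nodes, and $Q^{[t]}$ is
the square of nodes within $\ell_\infty$-distance $t$ of $Q$. A square is
\emph{dyadic} if $s_Q$ is a power of two dividing both coordinates of its
lower left corner. We allow routings to use walks, counted with multiplicity,
since walks can be shortened to paths. We write $a_+=\max\{a,0\}$.

\begin{lemma}[{\cite[Lemma 3]{Ma14}}]\label{lm:Perm}
Consider routing requests on an $\ell_1\times\cdots\times\ell_D$-grid,
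$D\geq2$, and fix a longest side. If each line parallel to that side contains
at most $p$ sources and at most $p$ targets, then the requests can be routed in
polynomial time with edge-congestion at most $2p$ and dilation at most
$2\sum_i\ell_i$.
\end{lemma}

Let $\kappa$ be a positive integer. A \emph{weighted graph} $H$ has node
weights $\mu(x)\in\{1,1/\kappa\}$ with $\deg(x)\leq4\kappa\mu(x)$. Thus
$|E(H)|\leq2\kappa\mu(H)$, where $\mu(H)$ is the total weight.
A \emph{placement} is any map $\phi:V(H)\to\Z^2$, and its \emph{length} is
$\sum_{xy\in E(H)}\|\phi(x)-\phi(y)\|_1$. A grid node is \emph{overloaded} if it
receives weight more than $1$. An embedding of a weighted graph is a placement
without overloaded nodes, together with a routing of the edges. Nodes of total
weight $m$ can always be placed on $\lceil m\rceil$ grid nodes without
overloading them.

We fix $0<\epsilon\leq1$ and a bound on aspect ratios; constants may depend on
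them. The parameter $L$ is a power of $4$ that exceeds a sufficiently large
constant and satisfies $L\geq\log_2(\kappa\mu(H))$ for all weighted graphs
under consideration. We put
\[
\lambda:=\log_2L,\qquad \eta:=L^{-10},
\]
and write $a\lesssim b$ for $a\leq\lambda^{O(1)}b$. As usual, algorithms are
described with exact real arithmetic, exact Gaussian samples, and exact
solutions of semidefinite programs.

A semimetric $d$ has \emph{negative type} if $\sqrt d$ is Euclidean. Every
$\ell_1$-semimetric has negative type. Let $B(x,r)$ denote a closed ball.
We define $\sdp(H)$ as the minimum of $\sum_{xy\in E(H)}d(x,y)$ over the
semimetrics of negative type on $V(H)$ such that
\begin{equation}\label{eq:sdp}
\sum_y\mu(y)\,(r-d(x,y))_+\leq144r^3
\end{equation}
for all $x$ and all powers of two $r$ with $1\leq r\leq4\sqrt{\mu(H)}$.
This is a semidefinite program. We call $H$ \emph{good} if
$\sdp(H)\leq18\kappa\mu(H)$. Constraint (\ref{eq:sdp}) implies
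$\mu(B(x,r/2))\leq288r^2$. Hence, adding $1$ to all distances between distinct
nodes, we obtain for a good $H$ a metric of negative type with
\begin{equation}\label{eq:metric}
d(x,y)\geq1\ \ (x\neq y),\qquad \mu(B(x,r))=O(r^2)\ \ (r\geq1),\qquad
\sum_{xy\in E(H)}d(x,y)\leq20\kappa\mu(H).
\end{equation}

\section{Placements with Small Length}\label{sc:Place}
This section proves the following theorem.

\begin{theorem}\label{th:Place}
There is an integer $\alpha$ with $L^{2/3}\leq\alpha\lesssim L^{2/3}$ for which
the following holds. Let $H$ be a good graph of weight $m$, and let $M$ be a
grid with constant aspect ratio and between $(1+\epsilon)m$ and $O(m)$ nodes.
Then we can find in expected polynomial time a placement of $H$ in $M$ of
length at most $\alpha\kappa m$ whose overloaded nodes receive total weight
$O(m/\lambda)$.
\end{theorem}

If $m<L$, then any placement without overloaded nodes has length
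$O(\kappa m\sqrt L)$. We therefore assume $m\geq L$, and fix a metric $d$ of
negative type on $V:=V(H)$ satisfying (\ref{eq:metric}). The set $\cR$ of
\emph{scales} consists of the powers of two in $[\sqrt L,2\sqrt m)$.
Note that $|\cR|\leq L$.

\subsection{Partitions and Euclidean Maps}
We use the \emph{random $r$-partition} of \cite{CKR05,FRT04}, for $r\geq1$.
Choose $R\in[2r,3r]$ uniformly, order $V$ by independent exponential clocks
with rates $\mu(z)$, and assign each node to the first $z$ within distance $R$.
The clusters have diameter at most $6r$ and weight at most $C_1r^2$, for a
constant $C_1$. If $\cP(x)$ is the cluster of $x$ and $t\leq r$, then
\begin{equation}\label{eq:pad}
\Pr[B(x,t)\not\subseteq\cP(x)]
\leq\frac{2t}r\ln\frac{\mu(B(x,4r))}{\mu(B(x,r))}\leq\frac{2tL}r.
\end{equation}
Indeed, the ball is cut only if the first $z$ with $d(x,z)\leq R+t$ has
$d(x,z)>R-t$. For a given $z$, this requires $r<d(x,z)\leq4r$ and has
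probability at most $(2t/r)\mu(z)/\mu(B(x,d(x,z)))$. Summing over $z$ gives
(\ref{eq:pad}).

We also use Theorem~1 of Chang, Naor, and Ren \cite{CNR24}. For finite metrics
of negative type it provides absolute constants $0<\beta_0<\beta_1$ and, for
every $\tau>0$, a random nonempty set $Z\subseteq V$ such that
$d(x,y)\geq\tau$ implies
\[
\Pr\left[x\in Z,\ d(y,Z)\geq\frac{\beta_0\tau}{\sqrt{g_\tau(y)}}\right]
=\Omega(1),\quad\text{where }
g_\tau(y):=1+\ln\frac{\mu(B(y,\beta_1\tau))}{\mu(B(y,\beta_0\tau))}.
\]
Put $\gamma_\tau(x):=1+\ln\bigl(\mu(B(x,2\beta_1\tau))/\mu(B(x,\beta_0\tau/2))\bigr)$.
Then $g_\tau(y)\leq\gamma_\tau(x)$ whenever $d(x,y)\leq\beta_0\tau/2$. By
telescoping, $\sum_\tau\gamma_\tau(x)=O(L)$ when $\tau$ ranges over any $O(L)$
powers of two.

\begin{lemma}\label{lm:Maps}
For every $\tau>0$ we can compute Euclidean maps $\Psi_\tau,\Psi'_\tau$ on $V$
such that
\[
\|\Psi_\tau(x)-\Psi_\tau(y)\|\leq d(x,y),\qquad
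\|\Psi'_\tau(x)-\Psi'_\tau(y)\|\leq\sqrt{\gamma_\tau(x)}\,d(x,y)
\]
for all $x,y$. If $d(x,y)\geq\tau$, then these two norms are
$\Omega(\tau/\sqrt{\gamma_\tau(x)})$ and $\Omega(\tau)$, respectively.
\end{lemma}
\begin{proof}
The conditions are linear in the Gram matrices, so it suffices to prove
existence. We use random variables with the $L^2$-norm. Let
$Y:=\{z\mid d(z,Z)\geq\beta_0\tau/\sqrt{g_\tau(z)}\}$, and set
\[
\Psi_\tau(x):=d(x,Z),\qquad
\Psi'_\tau(x):=\max_{z\in Y}\Bigl(\beta_0\tau/4-\sqrt{g_\tau(z)}\,d(x,z)\Bigr)_+,
\]
where an empty maximum is $0$. The claims on $\Psi_\tau$ are immediate. The
function $\Psi'_\tau$ is $0$ on $Z$ and $\beta_0\tau/4$ on $Y$, which gives its
lower bound. Its upper bound is trivial if $d(x,y)\geq\beta_0\tau/4$.
Otherwise only nodes $z\in B(x,\beta_0\tau/2)$ contribute at $x$ or $y$, and
these have $g_\tau(z)\leq\gamma_\tau(x)$.
\end{proof}

The \emph{kernel of width $t$} of a Euclidean map $\Psi$ is a family of unit
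vectors $u_x$ with $\langle u_x,u_y\rangle=\exp(-\|\Psi(x)-\Psi(y)\|^2/t^2)$.
It exists because the Gaussian is positive definite, and it satisfies
$\|u_x-u_y\|\leq\sqrt2\|\Psi(x)-\Psi(y)\|/t$.

\subsection{A Lipschitz Map with Few Collisions}
A \emph{threshold} is a power of two $\theta\in[L^{-1/2},1]$. For a Euclidean
map $\Xi$ on $V$ and $r\in\cR$, let
\[
q_r(x):=1+\max_{\text{thresholds }\theta}
\frac{\mu\{y\in B(x,6r)\mid\|\Xi(x)-\Xi(y)\|\leq\theta r\}}{\theta r^2}.
\]
We always have $q_r(x)=O(\sqrt L)$. The next lemma makes $q_r$ small on average
over all scales, with no factor of $\sqrt L$ in the Lipschitz constant.

\begin{lemma}\label{lm:Xi}
We can sample in polynomial time a map $\Xi$ such that
$\|\Xi(x)-\Xi(y)\|\lesssim d(x,y)$ for all $x,y$, and
$\E\sum_{r\in\cR}\sum_x\mu(x)q_r(x)^2\lesssim Lm$.
\end{lemma}
\begin{proof}
The idea is to make the map locally constant wherever it is too concentrated.
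New coordinates can then be added there without accumulating slope.

For $r\in\cR$, let $\hat r$ be the least power of two that is at least
$6\lambda^2r$. The numbers $\hat r$ split into at most $10\lambda$ sequences
$R_1>\cdots>R_J$ with $R_{j+1}=\eta R_j$. We construct a map $f$ for one
sequence and one threshold $\theta$. Put
\[
h:=\lambda^5,\qquad t_j:=R_j/\lambda^2,\qquad b_j:=\theta R_j/(2h).
\]
Then $2b_j\leq t_j$ and $R_{j+1}\leq b_j/L$. Draw independent random
$R_j$-partitions, and let $\cP_j$ be the common refinement of the first $j$ of
them. Let $\chi_j(x):=\min\{1,d(x,V\setminus\cP_j(x))/t_j\}$. A node $x$ is
\emph{inner} at level $j$ if $B(x,2t_j)\subseteq\cP_j(x)$.

\emph{Construction.}
Start with $f_0=0$ and with a counter $a(P)=0$ for each $P\in\cP_1$. At level
$j$, a cluster $P\in\cP_j$ is \emph{active} if $a(P)\leq\lambda^2$. Initially
each $\pi_P$ is the identity and no node is marked at this level. In each
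active cluster, repeat the following as long as possible.
\begin{quote}
Find an unmarked inner $x\in P$ such that the unmarked inner nodes $y\in P$
with $\|\pi_Pf_{j-1}(y)-\pi_Pf_{j-1}(x)\|\leq\theta R_j$ have weight at least
$\theta R_j^2$. Mark these nodes. Follow $\pi_P$ by the map that moves every
vector a distance $2\theta R_j$ toward $\pi_Pf_{j-1}(x)$, stopping there if it
arrives earlier.
\end{quote}
Up to a translation, the last map is the identity minus the projection onto a
ball, so it is $1$-Lipschitz. Let $n_P$ be the number of repetitions, so that
$\theta n_P\leq C_1$. The final $\pi_P$ is $1$-Lipschitz, moves each vector by
at most $2\theta n_PR_j$, and is constant within distance $\theta R_j$ of
$f_{j-1}(y)$ for each marked $y\in P$. A cluster $P'\in\cP_{j+1}$ inside $P$
gets the counter $0$ if it contains a marked node, and $a(P)+\theta n_P$
otherwise.

Let $Y_j$ be the set of nodes marked at level $j$. Let $(u_x)$ be the kernel of
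width $\lambda b_j$ of $\bigoplus_\tau\Psi_\tau$, where $\tau$ ranges over the
powers of two in $[R_j/L,R_j]$. Then $\|u_x-u_y\|\leq d(x,y)/b_j$. Define
\[
f_j(x):=\Bigl((1-\chi_j(x))f_{j-1}(x)+\chi_j(x)\,\pi_{\cP_j(x)}f_{j-1}(x),\ \
(b_j-d(x,Y_j))_+\,u_x\Bigr),
\]
and $f:=f_J$. The second block is $2$-Lipschitz. Padding $f_{j-1}$ with zeros,
we have $\|f_j(x)-f_{j-1}(x)\|=O(R_j)$.

\emph{Lipschitz constant.}
We show by induction on $j$ that $f_j$ is $h$-Lipschitz. Fix $x,y$, and write
$\delta:=d(x,y)$, $\Delta_i:=\|f_i(x)-f_i(y)\|$, and $n_i(x):=n_{\cP_i(x)}$.
The first blocks of $f_i(x)$ and $f_i(y)$ are at distance at most
\begin{equation}\label{eq:leak}
\Delta_{i-1}+2\lambda^2\theta\,(n_i(x)+n_i(y))\,\delta.
\end{equation}
If $x,y$ share a cluster, this follows from
$|\chi_i(x)-\chi_i(y)|\leq\delta/t_i$ and the fact that a convex combination of
$\pi_P$ and the identity is $1$-Lipschitz. Otherwise it follows from
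$\chi_i(x),\chi_i(y)\leq\delta/t_i$.

Call a level $i\leq j$ \emph{coarse} if $b_i\geq\delta$. A coarse level is a
\emph{reset} if $x$ or $y$ is within distance $b_i$ of some $z\in Y_i$. In that
case both are within $2b_i\leq t_i$ of the inner node $z$, so they lie in its
cluster and have $\chi_i=1$. By induction, their images under $f_{i-1}$ are
within $2hb_i=\theta R_i$ of $f_{i-1}(z)$. Their first blocks therefore
coincide, and $\Delta_i\leq2\delta$.

At any other coarse level, both second blocks vanish, and neither
$\cP_{i+1}(x)$ nor $\cP_{i+1}(y)$ meets $Y_i$. Over a run of such levels the
counters accumulate, so $\sum_i\theta n_i(x)\leq\lambda^2+C_1$, and likewise
for $y$. Thus (\ref{eq:leak}) gives $\Delta_i=O(\lambda^4\delta)$ at all coarse
levels. The first level that is not coarse adds $O(\lambda^2\delta)$. The
remaining levels have $R_i\leq\delta$ and add $\sum_iO(R_i)=O(\delta)$. Hence
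$\Delta_j=O(\lambda^4\delta)\leq h\delta$.

\emph{Inactive clusters.}
The children of $P\in\cP_j$ that meet $Y_j$ have at least a fraction
$\theta n_P/C_1$ of the weight of $P$. Since $(1-s)e^s\leq1$, the sum
$\sum_{P\in\cP_j}\mu(P)e^{a(P)/C_1}$ grows by at most $m$ per level. It starts
at $m$. The inactive clusters of any level therefore have weight at most
$Lme^{-\lambda^2/C_1}\leq\eta m$.

\emph{Collisions.}
Suppose that $B(x,3t_j)$ lies in an active cluster of $\cP_j$. Let
$\bar\gamma_j(x)$ be the sum of $\gamma_\tau(x)$ over the $\tau$ used at level
$j$. We claim that
\begin{equation}\label{eq:coll}
\mu\{y\in B(x,t_j)\mid\|f(x)-f(y)\|\leq b_j/2\}
=O\Bigl(\theta\sqrt{\bar\gamma_j(x)}\,R_j^2\Bigr).
\end{equation}
Each such $y$ is inner. Later levels move points by $O(R_{j+1})$, so
$\|f_j(x)-f_j(y)\|\leq0.7b_j$. If $x$ is unmarked, then the unmarked nodes $y$
have weight less than $\theta R_j^2$, because the repetition has ended. If $x$
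or $y$ is marked, then one second block has norm $b_j$, which forces
$\langle u_x,u_y\rangle>1/e$. Hence $\|\Psi_\tau(x)-\Psi_\tau(y)\|<\lambda b_j$
for every $\tau$ used. Either $d(x,y)<R_j/L$, or we can apply
Lemma~\ref{lm:Maps} with $\tau\leq d(x,y)<2\tau$. In both cases
$d(x,y)\leq\min\{1,\theta\sqrt{\bar\gamma_j(x)}\}R_j$. This radius is at least
$1$, so (\ref{eq:metric}) proves (\ref{eq:coll}).

\emph{Conclusion.}
Construct $10\lambda$ independent copies of $f$ for every sequence and every
threshold, and let $\Xi$ be $h$ times their direct sum. Its Lipschitz constant
is $\lambda^{O(1)}$. Fix $r\in\cR$ and let $R_j=\hat r$. Then $t_j\geq6r$ and
$hb_j/2\geq\theta r$. If $\mu(B(x,6r))<\eta r^2$, then $q_r(x)\leq2$.
Otherwise (\ref{eq:pad}) shows that $\cP_j$ cuts $B(x,3t_j)$ with probability
$O(1/\lambda)+O(\eta L)\leq1/2$ in each copy. So, outside a set of expected
weight $\lesssim\eta m$, each such $x$ satisfies (\ref{eq:coll}) in some copy
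for every threshold, and has $q_r(x)^2\lesssim\bar\gamma_j(x)$. The exceptional
nodes have $q_r(x)^2=O(L)$. Since the numbers $\bar\gamma_j(x)$ sum to
$O(\lambda L)$ over all $r$, the lemma follows.
\end{proof}

\subsection{Random Placement}
We correlate the moves of different clusters as follows.

\begin{lemma}\label{lm:Round}
Given finitely many bounded continuous functions $w_P:\R^2\to\R^k$, we can
sample vectors $\xi_P$, each standard Gaussian in $\R^2$, such that
\[
\E\Bigl\|\sum_P\bigl(w_P(\xi_P)-\E w_P(\xi_P)\bigr)\Bigr\|^2
\leq2\Bigl(k\sum_P\E\|w_P(\xi_P)\|^4\Bigr)^{1/2}.
\]
\end{lemma}
\begin{proof}
Assume $k\geq1$, and let $n$ be the number of functions. Draw $n$ independent
Gaussian candidates $\xi_{P,i}$ for each $P$. Consider the polytope of
$y\geq0$ with $\sum_iy_{P,i}=1$ for each $P$ and
$\sum_{P,i}(y_{P,i}-1/n)w_P(\xi_{P,i})=0$. Using a Carath\'eodory
decomposition, sample a vertex $y$ with $\E y_{P,i}=1/n$. Then choose
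$\xi_P=\xi_{P,i}$ with probability $y_{P,i}$, independently for each $P$.
Every $\xi_P$ is standard Gaussian.

The error is the sum of two orthogonal parts. Drawing the candidates
contributes at most $\frac1n\sum_P\E\|w_P(\xi_P)\|^2$. A vertex has at most
$n+k$ nonzero entries, so the set $U$ of those $P$ with a fractional entry has
size at most $k$. The final choices contribute at most
$\E\sum_{P\in U}\|w_P(\xi_P)\|^2$. Apply the Cauchy--Schwarz inequality to both
parts.
\end{proof}

Trim $M$ so that its sides $\ell_1,\ell_2$ are multiples of $\lambda$ and
$\ell_1\ell_2\geq(1+\epsilon/2)m$. Let
$\T:=\R^2/(2\ell_1\Z\times2\ell_2\Z)$, a torus of area $|\T|=\Theta(m)$. Let
$p_v$ be the density on $\T$ of a centered Gaussian with variance $v$ in each
coordinate. Convolution with $p_v$ multiplies the Fourier mode of angular
frequency $\omega$ by $e^{-v\|\omega\|^2/2}$, and there are $O(mu^2)$
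frequencies with $0<\|\omega\|\leq u$. Summing the Fourier series, and
comparing Gaussians in the plane, gives respectively
\begin{equation}\label{eq:heat}
\bigl|p_v-1/|\T|\bigr|=O(1/v),\qquad p_v\leq(v'/v)\,p_{v'}\quad(v\leq v').
\end{equation}

Put $A:=L^{1/6}\lambda^{C_2}$ and $\sigma:=A\sqrt L$. The constant $C_2$ will be
chosen large, and the exponents hidden by $\lesssim$ in
Lemmas~\ref{lm:Stretch} and~\ref{lm:Density} do not depend on it.

The \emph{setup} consists of the map $\Xi$ of Lemma~\ref{lm:Xi} and, for every
$r\in\cR$, independent random $r$-partitions $\cP_1,\dots,\cP_{10\lambda}$.
Suppressing $r$ in the notation, let
\[
\chi_i(x):=\min\Bigl\{1,\frac{\lambda^2d(x,V\setminus\cP_i(x))}r\Bigr\},\qquad
\chi_0:=1-\max_{i\geq1}\chi_i,\qquad
a_i:=\frac{\chi_i}{(\sum_{j\geq0}\chi_j^2)^{1/2}}.
\]
The last denominator is at least $1/2$. Thus
$|a_i(x)-a_i(y)|\lesssim d(x,y)/r$, and
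\begin{equation}\label{eq:sep}
a_i(x)\lesssim d(x,y)/r\quad\text{if $i\geq1$ and $\cP_i(x)\neq\cP_i(y)$}.
\end{equation}

Each node has a position $F(x)\in\R^2$ and a remaining variance $v(x)$. For
$P\subseteq V$, define the density
$\rho_P:=\sum_{x\in P}\mu(x)\,p_{v(x)}(\cdot-F(x))$ on $\T$, and let
$\rho:=\rho_V$. A \emph{Gaussian projection} is a linear map to $\R^2$ with
independent standard Gaussian entries. Initially $F$ is a Gaussian projection
of $\sigma\Xi$, and $v(x)=\frac43A^2(\max\cR)^2$. For each $r\in\cR$ in
decreasing order, and for $i=0,\dots,10\lambda$, we perform the \emph{move}
\[
F(x)\leftarrow F(x)+Ar\,a_i(x)\,\xi(x),\qquad
v(x)\leftarrow v(x)-(Ar\,a_i(x))^2,
\]
where $\xi$ is chosen as follows.
\begin{enumerate}
\item
For $i=0$, let $(u_x)$ be the kernel of width $r/\lambda$ of $\Psi'_r$. Then
$\xi(x)$ is the image of $u_x$ under one fresh Gaussian projection.
\item
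For $i\geq1$, all nodes of a cluster $P\in\cP_i$ use the same vector $\xi_P$.
Let $\Pi$ be the orthogonal projection in $L^2(\T)$ onto the frequencies
$0<\|\omega\|\leq\lambda/(Ar)$. Its rank is $k\lesssim m/(Ar)^2$. Choose the
$\xi_P$ by Lemma~\ref{lm:Round}, where $w_P(\xi_P)$ is the value of
$\Pi\rho_P$ after the move.
\end{enumerate}
Given the past, each $\xi(x)$ is standard Gaussian, so $F$ and $\rho$ are
martingales. Since $\sum_ia_i^2=1$, we have
$\frac13A^2r^2\leq v(x)\leq\frac43A^2r^2$ throughout scale $r$, and
$v(x)=\sigma^2/3$ after the last move.

\begin{lemma}\label{lm:Stretch}
After the last move, $\E\|F(x)-F(y)\|\lesssim\sigma d(x,y)$.
\end{lemma}
\begin{proof}
Initially the second moment of $F(x)-F(y)$ is $\lesssim\sigma^2d(x,y)^2$. Its
increments are orthogonal. By Lemma~\ref{lm:Maps} and the bounds on $a_i$, each
increment at scale $r$ has second moment $\lesssim A^2\gamma_r(x)d(x,y)^2$.
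Finally, $\sum_r\gamma_r(x)=O(L)$.
\end{proof}

\begin{lemma}\label{lm:Density}
After the last move, $\E\bigl\|\rho-m/|\T|\bigr\|_2^2=O(m/\lambda)$.
\end{lemma}
\begin{proof}
Let $p_{xy}:=p_{v(x)+v(y)}(F(x)-F(y))$ and
$I:=\|\rho\|_2^2=\sum_{x,y}\mu(x)\mu(y)p_{xy}$. The quantity to be bounded is
$\E I-m^2/|\T|$. By (\ref{eq:heat}) it is initially $O(m/A^2)$. Primes will
denote values after a move.

\emph{Moves with $i=0$.}
The conditional expectation of $p'_{xy}$ is $p_s(F(x)-F(y))$, where
\[
s=v(x)+v(y)-2A^2r^2a_0(x)a_0(y)\langle u_x,u_y\rangle.
\]
If $d(x,y)\geq r$, then
$\langle u_x,u_y\rangle\leq e^{-\Omega(\lambda^2)}\leq\eta$. For these pairs,
and for those with $a_0(x)=0$, the expectation is at most $(1+O(\eta))p_{xy}$
by (\ref{eq:heat}). By (\ref{eq:pad}), a node with $\mu(B(x,r))\geq\eta r^2$
has $a_0(x)>0$ with probability at most $2^{-10\lambda}=\eta$. The other pairs
therefore have expected total weight $O(\eta r^2m)$, and each has
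$p'_{xy}=O(1/r^2)$. Thus $\E I'\leq(1+O(\eta))\E I+O(\eta m)$.

\emph{Moves with $i\geq1$.}
Subtracting $v_0:=A^2r^2/6$ from all variances, write
$\rho'=p_{v_0}*\tilde\rho$. By (\ref{eq:heat}), $0\leq\tilde\rho\leq2\rho'$.
The frequencies above $\lambda/(Ar)$ thus contribute at most
$4e^{-\lambda^2/6}I'\leq\eta I'$ to $I'$. The martingale property and
Lemma~\ref{lm:Round} now give
\[
\E I'\leq(1+2\eta)(\E I+e_{r,i}),\qquad
e_{r,i}:=2\Bigl(k\,\E\sum_{P\in\cP_i}\|\Pi\rho'_P\|_2^4\Bigr)^{1/2}.
\]
There are $O(\lambda L)$ moves, so it remains to prove that
$\sum_{r,i}e_{r,i}=O(m/\lambda)$.

We always have $\|\Pi\rho'_P\|_2^2=O(\mu(P)^2/(Ar)^2)$ by (\ref{eq:heat}), and
$\sum_P\mu(P)^4=O(mr^6)$. Hence $e_{r,i}\lesssim m/A^3$, which suffices for the
$O(\lambda)$ scales with $\sigma r>\sqrt m$. Assume from now on that
$\sigma r\leq\sqrt m$, so that $p'_{xy}=O((Ar)^{-2})$.

Call $x$ \emph{safe} if $B(x,6r)$ is cut by none of the partitions used in
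moves of scale at least $r/\eta$. By (\ref{eq:pad}), this fails with
probability $\lesssim\eta L$. Put $\bar q_r(x):=q_r(x)$ for safe $x$, and
$\bar q_r(x):=Lq_r(x)=O(L^{3/2})$ otherwise. By Lemma~\ref{lm:Xi}, the numbers
$J_r:=\E\sum_x\mu(x)\bar q_r(x)^2$ satisfy $\sum_rJ_r\lesssim Lm$.

Condition on the setup. The \emph{class} of a pair $x,y\in P\in\cP_i$ is the
least threshold $\theta$ with $\|\Xi(x)-\Xi(y)\|\leq\theta r$, or $1$ if there
is none. We claim that a pair of class $\theta$ with $x$ safe satisfies
\begin{equation}\label{eq:pair}
\E p'_{xy}\lesssim(\sigma\theta r)^{-2}.
\end{equation}
This is immediate for $\theta=L^{-1/2}$. Otherwise write
$F'(x)-F'(y)=\Delta+\Delta^*$, where $\Delta^*$ collects the moves whose
partitions separate $x$ from $y$. Given the past, the initial term and each
increment of $\Delta$ are centered isotropic Gaussians, with variances
determined by the setup. Hence $\Delta$ is such a Gaussian, with variance at
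least $(\sigma\theta r/2)^2$. By (\ref{eq:heat}), its density on $\T$ is
$O((\sigma\theta r)^{-2})$.

Since $x$ is safe, $\Delta^*$ involves only $O(\lambda^2)$ Gaussian vectors.
With probability at least $1-\eta$, they all have norm at most $\lambda$. Then
(\ref{eq:sep}) gives $\|\Delta^*\|\leq b$ for a fixed $b\lesssim Ar$. On this
event, $p'_{xy}\leq\bar p(\Delta)$, where
$\bar p(z):=\sup_{\|z'\|\leq b}p_{v'(x)+v'(y)}(z+z')$. The integral of $\bar p$
over $\T$ is $O(1+b^2/(Ar)^2)\lesssim1$. The complementary event contributes
$O(\eta(Ar)^{-2})$. This proves (\ref{eq:pair}); no independence of $\Delta$
and $\Delta^*$ is needed. For unsafe $x$, (\ref{eq:pair}) holds trivially with
an extra factor of $L$.

Let $X_{P,\theta}$ be the part of
$\|\rho'_P\|_2^2=\sum_{x,y\in P}\mu(x)\mu(y)p'_{xy}$ coming from class $\theta$,
and let $Q_P:=\sum_{x\in P}\mu(x)\bar q_r(x)$. The partners of $x$ in class
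$\theta$ have weight $O(\theta r^2q_r(x))$. Therefore
\[
X_{P,\theta}=O\Bigl(\frac{\theta Q_P}{A^2}\Bigr),\qquad
\E X_{P,\theta}\lesssim\frac{Q_P}{\sigma^2\theta},\qquad\text{and so}\qquad
\E X_{P,\theta}^2\lesssim\frac{Q_P^2}{A^2\sigma^2}.
\]
There are $O(\lambda)$ classes, and
$Q_P^2\leq C_1r^2\sum_{x\in P}\mu(x)\bar q_r(x)^2$. Averaging over the setup
gives $\E\sum_P\|\rho'_P\|_2^4\lesssim r^2J_r/(A\sigma)^2$, and hence
$e_{r,i}\lesssim\sqrt{mJ_r}/(A^2\sigma)$. By the Cauchy--Schwarz inequality,
these terms sum to
\[
\lesssim\frac{Lm}{A^2\sigma}=\frac{m\sqrt L}{A^3}=m\lambda^{-3C_2},
\]
which is at most $m/\lambda$ for a sufficiently large $C_2$.
\end{proof}

We now complete the proof of Theorem~\ref{th:Place}. Add to each $F(x)$ an
independent Gaussian of variance $v(x)=\sigma^2/3$. Map the result to $\T$, and
fold $\T$ four-to-one onto $[0,\ell_1]\times[0,\ell_2]$ by reflections. Divide
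this rectangle into $\lambda\times\lambda$ cells, and let $\mu_Z$ be the weight
landing in cell $Z$. The average weight of a cell is
$\bar\mu\leq\lambda^2/(1+\epsilon/2)$. Given the state after the last move, the
mean of $\mu_Z$ is the integral of $\rho$ over the preimage of $Z$, and its
variance is at most its mean. By Lemma~\ref{lm:Density},
\[
\E\sum_Z(\mu_Z-\bar\mu)^2\leq4\lambda^2\cdot O(m/\lambda)+m=O(\lambda m).
\]
If $\mu_Z>\lambda^2$, then $\mu_Z=O((\mu_Z-\bar\mu)^2/\lambda^2)$. Such cells
therefore receive expected total weight $O(m/\lambda)$.

Place the contents of each cell on its $\lambda^2$ grid nodes, without
overloading them when $\mu_Z\leq\lambda^2$. By Lemma~\ref{lm:Stretch} and
(\ref{eq:metric}), the expected length is $\lesssim\sigma\kappa m$. By Markov's
inequality, both bounds of Theorem~\ref{th:Place} hold with probability at least
$1/2$. They can be checked, and we repeat until they hold.

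\section{Embedding Algorithm}
Both approximation results follow from the next theorem.

\begin{theorem}\label{th:Core}
Suppose that a graph $G$ with $N$ nodes has an embedding into some grid with
edge-congestion at most $c\geq1$ and total path length at most $2cS$, where
$S\geq(1+\epsilon)N$ and $cS\leq N^{O(1)}$. Given $G$, $c$, and an $S$-node grid
$M$ with constant aspect ratio, we can embed $G$ into $M$ with edge-congestion
$\tO(c\log^{2/3}N)$ in expected polynomial time.
\end{theorem}

If the hypothesized embedding does not exist, then the algorithm either meets
the same bound or reports failure.

To deduce Theorem~\ref{th:Cong}, note that the optimum is at least a quarter of
the maximum degree. If both sides of $M$ are at least $N$, then placing $G$ on
a diagonal and applying Lemma~\ref{lm:Perm} gives a constant ratio. Otherwise
$S=O(N^2)$, and we try $c=1,2,4,\ldots$ Since $M$ has at most $2S$ edges, we
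succeed at the latest when $c$ reaches the optimum. We then apply
Theorem~\ref{th:Dilation}.

To deduce Theorem~\ref{th:Area}, let $S^*$ be the minimum area, so that
$N\leq S^*=O(N^2)$. Take $c=1$ and try squares with at least $2N$ nodes,
doubling the side each time. We succeed with $S=O(S^*)$ and edge-congestion
$\Gamma=\tO(\log^{2/3}N)$. The standard replacement of each row and column by
$O(\Gamma)$ tracks \cite{Ul84,Ma14} yields a layout of area $O(\Gamma^2S^*)$.

\subsection{Routing and Stretching}
A multiset of grid nodes is \emph{$p$-sparse} if every square of side $t$
contains at most $pt$ of them. For example, $O(1)$ horizontal or vertical
segments with multiplicities $O(p)$ form an $O(p)$-sparse multiset. Here and
below, $p$ is a positive integer.

\begin{lemma}\label{lm:Sparse}
Requests in a square whose ends are $p$-sparse can be routed in that square with
edge-congestion $O(p)$.
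\end{lemma}
\begin{proof}
Consider a connected set of interior nodes whose bounding box has longer side
$t$. It contains at most $pt$ ends, and at least $t$ edges leave it. By the
max-flow min-cut theorem, all ends can be joined to the boundary with
edge-congestion $p$. Stop each path at its first boundary node, so that each
boundary node receives at most $2p$ ends. Continue perpendicularly to the
boundary until the main diagonal is reached, and apply Lemma~\ref{lm:Perm}.
\end{proof}

\begin{lemma}\label{lm:Halve}
There is a constant $C_3$ with the following property. Let $H$ be embedded into
a square of side $s$ with edge-congestion $\Gamma$, and let $n$ terminals be
given, at most $4\kappa\mu(x)$ at each node $x$. Then $H$ can be embedded into
a square of side at most $C_3s+n/p$, with a path from each terminal to an
\emph{exit} on the left side. At most $p$ exits coincide, and the total
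edge-congestion is $\Gamma/2+O(\kappa+p)$.
\end{lemma}
\begin{proof}
Replace each grid node by a $t\times t$ block, and put its guests in the upper
left corner. Distribute the paths on each old edge evenly over the $t$ edges
between the two blocks. The resulting requests within a block have
$O(\Gamma/t+\kappa)$-sparse ends. For a large constant $t$,
Lemma~\ref{lm:Sparse} gives edge-congestion $\Gamma/2+O(\kappa)$.

At most $s$ rows contain guests. Above each such row with $n_i$ terminals,
insert $\lceil n_i/p\rceil$ new rows. Each terminal goes up to a new row and
then to the left, with at most $p$ terminals per row. This adds $O(\kappa+p)$
to the edge-congestion and at most $s+n/p$ rows.
\end{proof}

The next lemma is a discrete version of the construction in \cite{ACP05,FK14}.

\begin{lemma}\label{lm:Phi}
For a finite $X\subset\Z^2$ and an integer $\Lambda\geq1$, we can compute
$\Phi:\Z^2\to\Z^2$ such that
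\begin{enumerate}
\item $\|\Phi(z)-z\|_\infty\leq2\Lambda\sqrt{|X|}$;
\item $\|z-z'\|_1\leq\|\Phi(z)-\Phi(z')\|_1\leq3\Lambda\|z-z'\|_1$;
\item for every square $Q\subseteq X$ with $s_Q\geq8$, the $\ell_1$-diameter of
$\Phi(Q)$ is at least $\Lambda s_Q/4$.
\end{enumerate}
\end{lemma}
\begin{proof}
A sequence of points with strictly increasing first coordinates is
\emph{rising} if the second coordinates strictly increase, and \emph{falling}
if they strictly decrease. Remove from $X$ rising sequences of more than
$\sqrt{|X|}$ points as long as possible. Let $X_1$ be the remaining set and
$X_2$ the removed set. A falling sequence meets each removed sequence at most
once.

Let $a(z)$ be the largest size of a rising sequence in
$\{u\in X_1\mid u_1\leq z_1,\,u_2\leq z_2\}$, and $b(z)$ that of a falling
sequence in $\{u\in X_2\mid u_1\leq z_1,\,u_2\geq z_2\}$. Both functions are at
most $\sqrt{|X|}$ and change by at most $1$ along an edge. Thus
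\[
\Phi(z):=z+\Lambda a(z)(1,1)+\Lambda b(z)(1,-1)
\]
satisfies the two upper bounds. If both coordinates of $z'-z$ are nonnegative,
then $a(z')\geq a(z)$, so the sum of the coordinates of $\Phi$ increases by at
least $\|z-z'\|_1$. If they have opposite signs, use $b$ and the difference of
the coordinates.

If at least half of $Q$ lies in $X_1$, then some rising diagonal of $Q$ contains
at least $s_Q/4$ points of $X_1$. The function $a$ strictly increases along
these points, so the diameter is at least
$2\Lambda(s_Q/4-1)\geq\Lambda s_Q/4$. The case of $X_2$ is symmetric.
\end{proof}

\subsection{Placement-Based Embedding}\label{ssc:PBE}
Put $K:=\lambda\alpha\kappa$ and $\Gamma:=\lambda K$.

\begin{lemma}\label{lm:PBE}
Given a weighted graph $H$ and a grid $M$ with constant aspect ratio and at
least $(1+\epsilon)\mu(H)$ nodes, we can find in expected polynomial time either
an embedding of $H$ into $M$ with edge-congestion at most $\Gamma$, or a
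subgraph of $H$ that is not good.
\end{lemma}

We prove this with a recursive algorithm, called PBE. Before each use of
Theorem~\ref{th:Place}, PBE tests whether the graph concerned is good. If it is
not, PBE stops and returns that graph.

\subsection*{Definition of PBE}
We fix the constants $\beta:=(100C_3)^{-2}$, $k:=\lceil260/\beta\rceil$, and
$\Lambda:=16k$, and then a sufficiently large power of two $s_0$. Let
$m:=\mu(H)$.

\subsubsection*{Step 1---Base Embedding}
If $m<L$, place $H$ without overloaded nodes in a subgrid with sides
$O(\sqrt L)$. Lemma~\ref{lm:Perm} gives edge-congestion
$O(\kappa\sqrt L)\leq\Gamma$. Return.

\subsubsection*{Step 2---Placement}
Choose a subgrid $M'$ with constant aspect ratio and between $(1+\epsilon/2)m$
and $2m$ nodes, at distance $\Omega(\sqrt m)$ from the boundary of $M$. Find a
placement $\phi$ in $M'$ by Theorem~\ref{th:Place}, and give every edge of $H$ a
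shortest path. For $z\in\Z^2$, let $\nu(z)$ be $1/K$ times the number of paths
containing $z$, plus the weight placed on $z$ if $z$ is overloaded. Then
$\nu(\Z^2)=O(m/\lambda)$.

\subsubsection*{Step 3---Crowded Regions}
A dyadic square $B$ is \emph{bad} if $\nu(B)>|B|$. Let $X$ be the union of the
squares $B^{[100s_0s_B]}$ over all bad $B$. Since the maximal bad squares are
disjoint, $|X|=O(m/\lambda)$. As in a Whitney decomposition, let $\cW$ consist
of the maximal dyadic squares $Q$ with $s_Q\geq s_0$ and
$Q^{[20s_Q]}\subseteq X$.

For each $Q\in\cW$, choose an integer $0\leq t<s_Q$ for which the paths cross
the boundary of $Q^+:=Q^{[t]}$ least often. Order $\cW$ arbitrarily. The
\emph{region} $U_Q$ is $Q^+$ minus the squares $Q'^+$ with $Q'$ earlier than
$Q$. Let $H_Q$ be the subgraph induced by $\phi^{-1}(U_Q)$.

\subsubsection*{Step 4---Recursive Embedding}
Split each $H_Q$ into at most $k$ induced \emph{pieces} of weight at most
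$\beta s_Q^2$, each incident to $O(Ks_Q)$ edges of $H$ that leave it
(Lemma~\ref{lm:Split}). Embed each piece recursively into a square of side
$\lceil\sqrt{2\beta}s_Q\rceil$. Apply Lemma~\ref{lm:Halve} with one terminal for
each edge leaving the piece. For a suitable $p=O(K)$, the resulting square has
side at most $s_Q/8$ and edge-congestion $\Gamma/2+O(K)$.

\subsubsection*{Step 5---Making Room}
Apply Lemma~\ref{lm:Phi} to $X$. For each $Q\in\cW$, choose nodes
$z_1,\dots,z_k$ in the central square of $Q$ of side $s_Q/2$ whose images under
$\Phi$ are at mutual $\ell_1$-distance at least $s_Q$ (Lemma~\ref{lm:Rooms}).
The $i$th \emph{room} of $Q$ is the square of nodes within
$\ell_\infty$-distance $s_Q/16$ of $\Phi(z_i)$. Put the embedding of the $i$th
piece of $H_Q$ into this room. Map each node $x$ that belongs to no piece to
$\Phi(\phi(x))$.

\subsubsection*{Step 6---Routing the Remaining Edges}
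Route the edges that lie in no single piece by Lemma~\ref{lm:Outer}. An end of
such an edge that belongs to a piece is represented by its exit.

\subsection*{Correctness}
We first record the properties of the regions, and then justify Steps 4 and~5.

\begin{lemma}\label{lm:Whitney}
A grid node outside all regions is not overloaded and lies on at most $K$
paths. Moreover, every $Q\in\cW$ with side $s$ satisfies the following.
\begin{enumerate}
\item $Q^{[10s]}$ meets $Q'^{[10s_{Q'}]}$ for only $O(1)$ squares $Q'\in\cW$,
and these have $s/4\leq s_{Q'}\leq4s$.
\item $\mu(H_Q)\leq25s^2$, and the paths enter or leave $U_Q$ only $O(Ks)$
times.
\end{enumerate}
\end{lemma}
\begin{proof}
If $\nu(z)>1$, then $\{z\}$ is bad, and the dyadic square of side $s_0$
containing $z$ lies in a member of $\cW$. This proves the first assertion.

By the maximality of $Q$, some node outside $X$ is within distance $40s$ of the
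dyadic parent of $Q$. Each node of $Q^{[10s]}$ is therefore at
$\ell_\infty$-distance between $10s$ and $52s$ from $\Z^2\setminus X$. Sides are
powers of two and the members of $\cW$ are disjoint, so item~1 follows.

Four dyadic squares of side $2s$, one of them the parent, cover $Q^{[s]}$. If
one of them were bad, then $X$ would contain all nodes within distance $40s$ of
the parent. Hence $\nu(Q^{[s]})\leq16s^2$, and $\mu(H_Q)\leq9s^2+16s^2$.
Averaging over $t$ shows that the paths cross the boundary of $Q^+$ at most
$16Ks$ times. An edge leaving $U_Q$ crosses the boundary of $Q'^+$ for one of
the squares $Q'$ in item~1, which proves item~2.
\end{proof}

\begin{lemma}\label{lm:Split}
The pieces in Step 4 can be found if $H_Q$ is good.
\end{lemma}
\begin{proof}
Let $s:=s_Q$, and assume $\mu(H_Q)>\beta s^2$, since otherwise one piece
suffices. Use Theorem~\ref{th:Place} to place $H_Q$ in a square of side $8s$.
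The length is $O(Ks^2)$, and overloaded nodes receive weight at most
$\beta s^2/2$. Cut this square into at most $k$ vertical strips of width
$\lfloor\beta s/16\rfloor$. Each strip has at most $\beta s^2/2$ nodes, and so
receives weight at most $\beta s^2$. For the best offset of the strips, $O(Ks)$
edges are cut. By Lemma~\ref{lm:Whitney}, $O(Ks)$ edges leave $H_Q$.
\end{proof}

\begin{lemma}\label{lm:Rooms}
The nodes $z_i$ in Step 5 exist. The rooms are pairwise disjoint, and contain
no $\Phi(z)$ with $z$ outside all regions.
\end{lemma}
\begin{proof}
Let $s:=s_Q$. The central square contains two nodes whose images are at distance
at least $\Lambda s/8=2ks$. Walk from one to the other inside that square. The
distance from the first image changes by at most $3\Lambda\leq s$ per step, so
we may choose $z_i$ where it lies in $[(2i-2)s,(2i-1)s]$.

A room of $Q$ has $\ell_1$-radius $s/8$. Each $z_i$ is farther than $s/4$ from
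all nodes outside $Q$, and farther than $(s+s_{Q'})/4$ from the nodes chosen in
any other $Q'\in\cW$. The map $\Phi$ does not decrease distances, and the
regions cover all members of $\cW$. The lemma follows.
\end{proof}

Consequently the final placement has no overloaded node. Every piece has weight
at most $|X|\leq m/2$, and the pieces are disjoint, so PBE runs in expected
polynomial time.

\subsection*{Edge-Congestion}
\begin{lemma}\label{lm:Outer}
Step 6 can be carried out with edge-congestion $O(K)$. Its routes and all rooms
lie in $M$.
\end{lemma}
\begin{proof}
For each $Q\in\cW$, let $D_{Q,i}\subseteq Q$ be a horizontal segment of
$\lfloor s_Q/(50\Lambda)\rfloor$ nodes starting at $z_i$. By
Lemma~\ref{lm:Phi}, its image lies in the $i$th room.

Consider the path from Step~2 of each edge to be routed. Replace every maximal
subpath inside a region $U_Q$ by one node of $D_{Q,1}$, called a \emph{port}. If
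an end of the edge lies in the $i$th piece of $H_Q$, append at that end a
further port in $D_{Q,i}$. By Lemmas~\ref{lm:Whitney} and~\ref{lm:Split}, $Q$
needs $O(Ks_Q)$ ports. Distributing them evenly uses each node $O(K)$ times.

We now connect consecutive nodes of these sequences. Consecutive nodes outside
all regions keep their old edge, which gives edge-congestion at most $K$. Any
other consecutive pair contains a port of some $Q$, and we assign the pair to
that $Q$. Its other node is a port of $Q$, a port of a square whose region is
adjacent to $U_Q$, or a node adjacent to $Q^+$ that lies outside all regions.
By Lemma~\ref{lm:Whitney}, the ends of the pairs assigned to $Q$ lie on $O(1)$
segments in $Q^{[10s_Q]}$ and have multiplicities $O(K)$.
Lemma~\ref{lm:Sparse} routes them in this square with edge-congestion $O(K)$.
These squares have bounded overlap, so the total is $O(K)$.

Next apply $\Phi$, replacing each grid edge by a shortest path between the
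images of its ends. Since $\Phi$ is injective and these paths have length at
most $3\Lambda$, the edge-congestion grows by a factor of $O(\Lambda^2)=O(1)$.
Finally, within each room, join the images of the appended ports to the
corresponding exits. These nodes are $O(K)$-sparse because $\Phi$ does not
decrease distances, so Lemma~\ref{lm:Sparse} applies again.

Before $\Phi$ is applied, all routes lie in $M'\cup X$. The set $X$ is a union
of squares that meet $M'$. Hence all final routes and rooms are within distance
$O(\sqrt{|X|})=O(\sqrt{m/\lambda})$ of $M'$, and they lie in $M$.
\end{proof}

An edge of $M$ belongs to at most one room. Its total congestion is therefore
$\Gamma/2+O(K)\leq\Gamma$, which proves Lemma~\ref{lm:PBE}.

\subsection{Subdividing the Guest Graph}\label{ssc:Lengths}
We now prove Theorem~\ref{th:Core}. Let $\phi^*$ be the node map of the
hypothesized embedding, and let $w^*_e\geq1$ be the length of the path of $e$.
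Put $W:=2cS$ and $\kappa:=\lceil36c/\epsilon\rceil$. We may take
$L=O(\log N)$. The maximum degree of $G$ is at most $4c$, and
$|E(G)|\leq\sum_ew^*_e\leq W$. The algorithm reports failure at once if the
degree exceeds $4c$ or $|E(G)|>W$.

For positive reals $w=(w_e)$, let $G_w$ be obtained by subdividing each edge
$e$ with $\lceil w_e\rceil$ nodes of weight $1/\kappa$. The original nodes have
weight $1$. If $\sum_ew_e\leq2W$, then
\[
\mu(G_w)\leq N+3W/\kappa\leq S/(1+\epsilon/2),
\]
so Lemma~\ref{lm:PBE} applies with $\epsilon/2$ in place of $\epsilon$. An
embedding of $G_w$ gives an embedding of $G$ with no larger edge-congestion.
The next lemma shows that the other outcome of Lemma~\ref{lm:PBE} identifies
edges on which $w$ is too small.

\begin{lemma}\label{lm:Relax}
Let $H$ be a subgraph of $G_w$, and let $E_H$ be the set of edges of $G$ whose
subdivided paths lie entirely in $H$. Then
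$\sdp(H)\leq w^*(E_H)+16\kappa\mu(H)$.
\end{lemma}
\begin{proof}
Let $m:=\mu(H)$. For each edge $e=uv$ of $G$, select an edge of its subdivided
path, absent from $H$ if $e\notin E_H$. Place the nodes on the two sides of the
selected edge at $\phi^*(u)$ and $\phi^*(v)$, respectively. This defines a
placement $\phi$ of $H$. Only the selected edges for $e\in E_H$ have ends at
different positions, and they inherit the hypothesized paths.

Identifying the ends of the subdivided path of $e$ gives a cycle. Send all other
nodes to the identified point, and pull back the cycle metric, which is an
$\ell_1$-metric. Let $d_0$ be the sum of these semimetrics over all $e$. Every
edge of $H$ has $d_0$-length $1$.

For $i\geq1$, let $\mathcal Q_i$ be the family of maximal dyadic squares $Q$ that
receive weight more than $4^i|Q|$. Let $\psi_Q(z):=(z-z_Q,s_Q)\in\R^3$ for
$z\in Q$, where $z_Q$ is the lower left corner, and let $\psi_Q(z):=0$
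otherwise. Define the $\ell_1$-semimetric
\[
d(x,y):=d_0(x,y)+\|\phi(x)-\phi(y)\|_1
+\sum_{i\geq1}2^i\sum_{Q\in\mathcal Q_i}\|\psi_Q(\phi(x))-\psi_Q(\phi(y))\|_1.
\]
The variation of $\psi_Q$ summed over all lattice edges is at most
$2s_Q^2+4s_Q\cdot3s_Q=14|Q|$, and $\sum_{Q\in\mathcal Q_i}|Q|\leq4^{-i}m$.
Summing along the inherited paths, we find that $d$ has cost at most
$2\kappa m+w^*(E_H)+14cm$.

To verify (\ref{eq:sdp}), it suffices to show $\mu(B(x,r))\leq144r^2$ for
$r\geq1$. Call $Q\in\mathcal Q_i$ \emph{large} if $2^is_Q>r$. A large square
contains either all or none of $\phi(B(x,r))$. Let $i$ be the largest index for
which a large square of $\mathcal Q_i$ contains $\phi(x)$, and let $i=0$ if
there is none. Then $\phi(B(x,r))$ lies within distance $r/2^i$ of $\phi(x)$.

If $r<2^i$, then the whole ball has one position. It meets at most one original
node and the interiors of at most $4c$ subdivided edges. By the definition of
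$d_0$, its weight is at most $1+4c(2r+1)/\kappa\leq13r$.

Otherwise, cover $\phi(B(x,r))$ by at most nine dyadic squares that meet it, of
a common side $s\in(r/2^i,2r/2^i]$. None of them receives weight more than
$4^{i+1}s^2$. If one did, it would lie in a large square of $\mathcal Q_{i+1}$,
which would then contain $\phi(x)$. The ball thus has weight at most
$9\cdot4^{i+1}s^2\leq144r^2$.
\end{proof}

The algorithm starts with $w_e=1$ for all $e$ and repeats the following round.
If $\sum_ew_e>2W$, it halves every $w_e$. Otherwise it runs PBE on $G_w$ and
$M$. If PBE finds an embedding, we are done. If PBE returns a subgraph $H$ that
is not good, the algorithm doubles $w_e$ for all $e\in E_H$.

To bound the number of rounds, consider the potential
\[
\sum_e\bigl(w_e-w^*_e-w^*_e\ln(w_e/w^*_e)\bigr).
\]
It is nonnegative and is initially at most $W\ln W$. Halving changes it by at
most $-W+W\ln2<-0.3$. Before a doubling, Lemma~\ref{lm:Relax} gives
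\[
w^*(E_H)>2\kappa\mu(H)\geq2w(E_H),
\]
and in particular $w^*(E_H)\geq1$. Doubling therefore changes the potential by
$w(E_H)-w^*(E_H)\ln2<-0.19$. Hence an embedding is found within $6W\ln W+1$
rounds, and the algorithm reports failure if this number is exceeded. The
edge-congestion is at most $\Gamma\lesssim cL^{2/3}$. This proves
Theorem~\ref{th:Core}.

\section{Upper Bound on Dilation with Nearly Minimum Edge-Congestion}
\label{sc:Dilation}
Exactly minimum edge-congestion may force a dilation of $\Theta(N)$ on an
$N$-node square grid \cite[Theorem 4]{Ma14}. We now prove
Theorem~\ref{th:Dilation}, which shows that a constant factor removes this
obstacle.

\begin{proof}
Let $\ell:=\max_i\ell_i$, and consider the lines parallel to a fixed longest
side. Orient the paths, and call a path \emph{long} if it has more than $2\ell$
edges. Each grid node lies on at most $2Dc$ paths.

Let every long path distribute one unit evenly among its first $\ell$ nodes.
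A line has $\ell$ nodes, so it receives at most $2Dc$ units. By the integrality
of flows, we can choose one of the first $\ell$ nodes of each long path so that
every line is chosen at most $2Dc$ times. Choose one of the last $\ell$ nodes in
the same way. Reroute the portions between the chosen nodes by
Lemma~\ref{lm:Perm}. This adds at most $4Dc$ to the edge-congestion, and every
path now has length at most $2\ell+2\sum_i\ell_i\leq4\sum_i\ell_i$.
\end{proof}

\section{Concluding Remarks}
Theorem~\ref{th:Cong} does not cover a host with exactly $N$ nodes, which is the
setting emphasized in \cite{Ma14}. For such a host we achieve the same ratio,
against the best one-to-one embedding, if two guest nodes may share a host node:
embed into a grid of twice the width and merge pairs of columns. Removing this
relaxation remains open, since Lemma~\ref{lm:Phi} needs spare area. The proof of
that lemma is also specific to the plane, and we have not extended
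Theorem~\ref{th:Cong} to higher dimensions.

It would also be interesting to lower the exponent $2/3$ to $1/2$, the exponent
known for balanced separators \cite{ARV09}. By the reduction above, it would
suffice to prove Theorem~\ref{th:Place} with $\alpha\lesssim\sqrt L$.

\end{document}
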